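\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{\bf A short proof of unconditional stability for radially symmetric
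compressible viscous flows with inflow/outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, Gwiazda, and \'Swierczewska-Gwiazda proved that certain steady flows of a
compressible viscous fluid outside a ball, in a periodic strip, and in an annulus
attract all weak solutions. We give one short proof for the three geometries. It rests
on a first order linear equation for the divergence of the steady velocity, and needs
neither a compactness argument nor earlier estimates of the steady state. On the
bounded domains it also yields an exponential rate.
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:}
(primary) 35Q30; (secondary) 35B40, 35D30
\tableofcontents}

\section{Introduction}

We study the long-time behaviour of the density $\vr$ and the velocity $\vu$ of a fluid
that occupies a three-dimensional domain $\Omega$ and obeys the \emph{barotropic
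Navier--Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\Div\bS(\nabla\vu),\label{NS}\\
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)
+\lambda\Div\vu\,\mathbb{I},\qquad \mu>0,\ \lambda\ge0.\nonumber
\end{gather}
The pressure is defined for $0\le\vr<\Ov\vr$, where $\Ov\vr\le\infty$. We treat three
boundary value problems, each with a small parameter $\ep>0$. The constants
$\vr_\infty,\vr_B\in(0,\Ov\vr)$ and $\Ov r,u_B^->0$ are given, and $\vn$ is the outer
normal.

\begin{itemize}
\item {\bf Outflow from an exterior domain.} Here $\Omega=\{|x|>\Ov r\}$, $\ep=u_B$, and
\begin{equation}\label{ext}
\vu|_{\partial\Omega}=u_B\vn,\qquad(\vr,\vu)\to(\vr_\infty,0)\ \text{ as }|x|\to\infty.
\end{equation}
\item {\bf Flow across a periodic strip.} Here $\Omega=\mathbb{T}^2\times(0,1)$,
$\ep=u_B^+-u_B^-$, and
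\begin{equation}\label{strip}
(\vr,\vu)|_{x_3=0}=(\vr_B,-u_B^-\vn),\qquad\vu|_{x_3=1}=u_B^+\vn.
\end{equation}
\item {\bf Flow across an annulus.} Here $\Omega=\{r^-<|x|<r^-+1\}$,
$\ep=u_B^+-u_B^-$, and
\begin{equation}\label{ann}
(\vr,\vu)|_{|x|=r^-}=(\vr_B,-u_B^-\vn),\qquad\vu|_{|x|=r^-+1}=u_B^+\vn.
\end{equation}
\end{itemize}

Radial steady flows outside a ball were constructed by Hashimoto and Matsumura
\cite{HM}. Their stability under radial perturbations is due to Hashimoto, Nishibata,
and Sugizaki \cite{HNS} for outflow, and to Huang, Hashimoto, and Nishibata \cite{HHN}
for inflow. For weak solutions without symmetry, B\v rezina, Feireisl, and Novotn\'y
\cite{BFN} obtained convergence to equilibrium when the boundary velocity is a rigid
motion. Exponential rates are known under the no-slip condition, see Peng and Shi
\cite{PS} and Song and Xiong \cite{SX}. Convergence of all weak solutions of the three
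problems above to the steady state $(\vr_s,\vu_s)$ is the result of Feireisl, Gwiazda,
and \'Swierczewska-Gwiazda \cite{FGS} that we reprove here.

We keep the starting point of \cite{FGS}: the steady state is inserted in the relative
energy inequality, its expansion $d=\Div\vu_s>0$ damps the density, and the errors are
absorbed by means of Hardy's or Poincar\'e's inequality. Damping by expansion is also
familiar from the theory of rarefaction waves, see Matsumura and Nishihara \cite{MN}.
The simplification comes from taking $d$ as the main unknown of the steady problem, and
from a direct passage to the limit $t\to\infty$.
\begin{enumerate}
\item The function $d$ solves a first order linear equation. On the exterior domain,
comparison with the single function $\ep^3|x|^{-7}$ gives the two-sided decay estimates
that \cite{FGS} imports from \cite[Lemma 1.1]{HNS}. The same equation, whose planar
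case is noted in \cite{FGS}, handles the strip and the annulus together.
\item In every geometry, $|\nabla d|^2$ is bounded by a multiple of $d$ times the
radial strain. Consequently, one application of Young's inequality absorbs the
remainder for all three problems and all densities.
\item On the exterior domain, we conclude by applying Barb\u alat's elementary lemma
\cite{B} to two scalar functions of time. This replaces the compactness of time shifts,
the theorem on strong time continuity of the density, and the Radon--Riesz argument
used in \cite{FGS}. On the bounded domains, Gronwall's lemma suffices.
\end{enumerate}
The only fact about the Navier--Stokes system that the proof quotes is the general
relative energy inequality, which is also quoted in \cite{FGS}.

Section \ref{sec2} contains the definitions, the analysis of the steady states, and the
theorems. The relative energy inequality is the subject of Section \ref{sec3}, and
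convergence is proved in Section \ref{sec4}.

\section{Weak solutions, steady states, and main results}\label{sec2}

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$.
Until the end of Section \ref{sec41}, constants depend only on $p,\mu,\lambda$ and on
$(\Ov r,\vr_\infty)$ or $(\vr_B,u_B^-)$. In particular, they do not depend on $\ep$, on
$r^-$, or on the weak solution.

\subsection{Weak formulation}

We use the finite energy weak solutions of \cite{FN,FGS}; see also \cite{CNY,NNR} for
the existence theory with $\Ov\vr<\infty$. We list the parts of the definition that
will be needed. Let $\vu_B$ be a smooth compactly supported extension of the boundary
velocity, and let $D_0^{1,2}$ be the completion of $C_c^\infty(\Omega;\mathbb{R}^3)$ in
the norm $\|\nabla\cdot\|_{L^2}$. A weak solution satisfies $0\le\vr<\Ov\vr$ a.e.,
$\vu-\vu_B\in L^2_{\rm loc}([0,\infty);D_0^{1,2})$, and, for $\tau>0$,
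\begin{align}
\Big[\intO{b(\vr)\phi}\Big]_0^\tau
&=\int_0^\tau\!\!\intO{\Big(b(\vr)\vu\cdot\nabla\phi
+\big(b(\vr)-\vr b'(\vr)\big)\phi\Div\vu\Big)}\dt\nonumber\\
&\qquad-\int_0^\tau\!\!\int_{\partial\Omega}b(\vr)\phi\,\vu_B\cdot\vn\dS\dt,\label{cont}\\
\Big[\intO{\vr\vu\cdot\bfphi}\Big]_0^\tau
&=\int_0^\tau\!\!\intO{\big(\vr\vu\otimes\vu+p(\vr)\mathbb{I}-\bS(\nabla\vu)\big)
:\nabla\bfphi}\dt.\label{mom}
\end{align}
Here $\phi\in C_c^1(\Ov\Omega)$, $\bfphi\in C_c^1(\Omega;\mathbb{R}^3)$, and either
$b(\vr)=\vr$ or $b'\in C_c[0,\infty)$. In boundary integrals, $\vr$ stands for $\vr_B$
on the inflow part. All quantities are integrable on bounded sets, and $\vr$, $\vr\vu$
are weakly continuous in time.

To state the energy inequality, fix $\vr_*\in(0,\Ov\vr)$ and put
\[
P(\vr)=\vr\int_{\vr_*}^\vr\frac{p(z)}{z^2}\,\mathrm{d}z,\qquad
H(\vr|R)=H(\vr)-H'(R)(\vr-R)-H(R)\quad\text{for }H=p,P.
\]
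Given a time independent pair $(R,\vU)$, let $\vw=\vu-\vU$ and
\begin{align*}
\cE(t)&=\intO{\Big(\frac12\vr|\vw|^2+P(\vr|R)\Big)(t,\cdot)},\\
\mathcal{R}&=\vw\cdot\big(\vr\,\vU\cdot\nabla\vU+\vr\nabla P'(R)-\Div\bS(\nabla\vU)\big)
+(\vr-R)P''(R)\Div(R\vU).
\end{align*}
The definition requires that $\cE(0)<\infty$ and
\begin{multline}\label{rei}
\big[\cE\big]_0^\tau+\int_0^\tau\!\!\intO{\bS(\nabla\vw):\nabla\vw}\dt
+\int_0^\tau\!\!\int_{\partial\Omega}P(\vr|R)\,\vu_B\cdot\vn\dS\dt\\
\le-\int_0^\tau\!\!\intO{\Big(\vr\,\vw\cdot\nabla\vU\cdot\vw
+p(\vr|R)\Div\vU+\mathcal{R}\Big)}\dt
\end{multline}
for the particular pair $(R,\vU)=(\vr_\infty,\vu_B)$. On a bounded domain, $\vr_\infty$
is an arbitrary reference constant. We speak of the \emph{differential form} of the
energy inequality if, in addition, the corresponding inequality for
$\mathrm{d}\cE/\mathrm{d}t$ holds in the sense of distributions on $(0,\infty)$.

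\subsection{Equation of state}

The hypotheses on the pressure are those of \cite{FGS}:
\begin{gather}
p\in C[0,\Ov\vr)\cap C^2(0,\Ov\vr),\quad p(0)=0,\quad p',p''>0\text{ in }(0,\Ov\vr),\quad
\lim_{\vr\to\Ov\vr-}p(\vr)=\infty,\label{p1}\\
\liminf_{\vr\to\Ov\vr-}\frac{p(\vr)}{P(\vr)+\vr^\gamma}>0
\quad\text{for some }\gamma>\frac32.\label{p2}
\end{gather}
In the hard-sphere case $\Ov\vr<\infty$, condition \eqref{p2} follows from \eqref{p1},
because $P(\vr)\le\vr p(\vr)/\vr_*$ for $\vr\ge\vr_*$.

Let $R$ range over a fixed compact interval $I\subset(0,\Ov\vr)$. Then, for all
$0\le\vr<\Ov\vr$,
\begin{gather}
(\vr-R)^2\le(C_\theta+\theta\vr)\,p(\vr|R)\quad\text{for every }\theta>0,\label{p3}\\
P(\vr|R)\lesssim p(\vr|R),\qquad\vr^{3/2}\lesssim1+P(\vr|R).\label{p4}
\end{gather}
Indeed, $p''$ and $P''=p'/\vr$ are positive, so
$p(\vr|R)\approx P(\vr|R)\approx(\vr-R)^2$ on each interval $0\le\vr\le M<\Ov\vr$.
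As $\vr\to\Ov\vr$, we have $p(\vr)/\vr\to\infty$ and hence $p(\vr|R)/p(\vr)\to1$. Thus
$(\vr-R)^2\le\vr^2\le\theta\vr\,p(\vr|R)$ near $\Ov\vr$, and
$P(\vr|R)\lesssim p(\vr|R)$ there by \eqref{p2}. Finally, if $\Ov\vr=\infty$, then
$p\gtrsim\vr^\gamma$ implies $P\gtrsim\vr^\gamma$ for large $\vr$.

\subsection{Steady solutions}

Let $r=|x|$ in the radial geometries and $r=x_3$ on the strip. Put $\ve=\nabla r$ and
$\kappa=\Div\ve$, so that $\kappa=2/r$ and $\kappa=0$, respectively. A \emph{symmetric
steady solution} is a classical solution of \eqref{NS} of the form
\[
\vr_s=R(r)\in(0,\Ov\vr),\qquad\vu_s=v(r)\ve.
\]
Since $\vu_s$ is a gradient,
\begin{equation}\label{visc}
\Div\bS(\nabla\vu_s)=\nu\nabla d,\qquad\text{where }
d=\Div\vu_s=v'+\kappa v,\quad\nu=\tfrac43\mu+\lambda.
\end{equation}
The stationary equations are therefore $(Rv)'=-\kappa Rv$ and $\nu d'=Rvv'+(p(R))'$.
By the first one, the mass flux $r^2Rv$ (on the strip, $Rv$) is a constant, which is
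nonzero for our boundary data. We may thus write the system as
\begin{equation}\label{ode}
v'=d-\kappa v,\qquad R'=-\frac{Rd}{v},\qquad\cL d=\kappa Rv^2,
\end{equation}
where
\[
\cL z=az-\nu z',\qquad a=\frac{R\,(v^2-p'(R))}{v}.
\]

Set $\omega=r^{-2}$ on the exterior domain and $\omega=1$ otherwise. We shall show that,
for small $\ep$ (and large $r^-$ on the annulus), $R$ takes values in a fixed compact
interval $I\subset(0,\Ov\vr)$ and
\begin{equation}\label{key}
d>0,\qquad v'>0,\qquad|d'|^2\lesssim d\,v',\qquad v'+\kappa|v|\lesssim\ep\,\omega.
\end{equation}

\subsubsection{Exterior outflow problem}

Take any symmetric steady solution satisfying \eqref{ext}. Then $v(\Ov r)=-\ep$, $v<0$,
and $a>0$ for large $r$. The operator $\cL$ obeys a comparison principle:
\begin{equation}\label{cp}
\cL z\ge0\ \text{ in }[\Ov r,\infty),\quad z(\infty)=0
\qquad\Longrightarrow\qquad z\ge0.
\end{equation}
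This holds because $z\exp\big(-\nu^{-1}\int_{\Ov r}^ra\big)$ is nonincreasing and tends
to zero.

The momentum flux $F=Rv^2+p(R)-\nu d$ satisfies $F'=-\kappa Rv^2<0$. Hence $d$ has a
limit at infinity, possibly infinite. It is also the limit of $v'=d-\kappa v$, and so it
vanishes, as $v\to0$. It follows that $F>p(\vr_\infty)$ and, by \eqref{cp}, that
$d\ge0$. Now \eqref{ode} shows that $v$ and $R$ are nondecreasing. Therefore
\[
|v|\le\ep,\qquad p(\vr_\infty)-\vr_\infty v^2\le p(R)\le p(\vr_\infty).
\]
For small $\ep$, this gives $R\in I=[\vr_\infty/2,\vr_\infty]$. The mass flux being
constant, we get $|v|\approx\ep r^{-2}$ and $a\approx r^2/\ep$. Consequently,
\[
\cL d=\kappa Rv^2\approx\ep^2r^{-5}
\approx\Big(a+\frac{7\nu}{r}\Big)\ep^3r^{-7}=\cL(\ep^3r^{-7}).
\]
Apply \eqref{cp} to $d-c\,\ep^3r^{-7}$ and to $C\ep^3r^{-7}-d$, with $c$ small and $C$
large, and then return to \eqref{ode}. The result is
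\begin{equation}\label{decay}
d\approx\ep^3r^{-7},\qquad v'\approx\ep r^{-3},\qquad|d'|+|R'|\lesssim\ep^2r^{-5},
\end{equation}
which proves \eqref{key}.

\subsubsection{Inflow--outflow problem on the strip and on the annulus}\label{bdd}

Here we construct a solution satisfying \eqref{key}; its uniqueness will follow from
its stability. Let $s\in[0,1]$ be the distance from the inflow boundary. Then
$\kappa=2\eta/(1+\eta s)$, where $\eta=0$ on the strip and $\eta=1/r^-$ on the annulus.
Solve \eqref{ode} with
\[
(R,v,d)|_{s=0}=(\vr_B,u_B^-,d_0),\qquad d_0\ge0.
\]
For $d_0=\eta=0$ the solution is constant. For small $d_0$ and $\eta$ it therefore
exists on $[0,1]$ and depends continuously on $d_0$, and $(R,v)$ stays in a fixed
compact subset of $(0,\Ov\vr)\times(0,\infty)$. In particular, $|a|\lesssim1$,
$0\le\cL d\lesssim\eta$, and $0\le\kappa v\lesssim\eta$. Variation of constants gives a
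constant $A\ge1$ such that
\begin{equation}\label{shoot}
\frac{d_0}{A}-A\eta\le v'\le d\le Ad_0\qquad\text{on }[0,1].
\end{equation}

Let $\ep$ be small and $K\eta\le\ep$, where $K=2A^3$. By \eqref{shoot}, the increment
$\int_0^1v'\,\mathrm{d}s$ is at most $0$ for $d_0=0$ and exceeds $\ep$ for $d_0=2A\ep$.
Some intermediate $d_0$ makes it equal to $\ep$, which is the outflow condition. For
this value, \eqref{shoot} forces $d_0\ge\ep/A$, and then
\[
\frac{\ep}{2A^2}\le v'\le d\le2A^2\ep,\qquad|d'|+\kappa v\lesssim\ep.
\]
This proves \eqref{key}.

\subsection{Main results}

The following statements correspond to Theorems 2.1--2.3 of \cite{FGS}. None of them
imposes symmetry or smallness on the weak solution.

\begin{Theorem}[\bf Exterior domain]\label{T1}
Assume \eqref{p1} with $\Ov\vr<\infty$, and fix $\Ov r>0$ and
$\vr_\infty\in(0,\Ov\vr)$. There is $\delta>0$ with the following property. If
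$0<u_B<\delta$ and $(\vr_s,\vu_s)$ is a symmetric steady solution of \eqref{NS},
\eqref{ext}, then every weak solution of this problem satisfies, as $t\to\infty$,
\begin{align*}
\vr(t,\cdot)&\to\vr_s&&\text{in }L^q_{\rm loc}(\Omega)\text{ for all }1\le q<\infty,\\
(\vr\vu)(t,\cdot)&\to\vr_s\vu_s&&\text{weakly in }L^2(\Omega;\mathbb{R}^3).
\end{align*}
\end{Theorem}

For the existence of this steady solution, see \cite{HM,HNS} and
\cite[Section 2.3.1]{FGS}.

\begin{Theorem}[\bf Periodic strip]\label{T2}
Assume \eqref{p1} and \eqref{p2} with $\Ov\vr\le\infty$, and fix $\vr_B\in(0,\Ov\vr)$
and $u_B^->0$. There is $\delta>0$ such that, for $0<u_B^+-u_B^-<\delta$, problem
\eqref{NS}, \eqref{strip} has exactly one symmetric steady solution $(\vr_s,\vu_s)$.
For every weak solution that satisfies the energy inequality in differential form,
\[
\intO{\Big(\frac12\vr|\vu-\vu_s|^2+P(\vr|\vr_s)\Big)(t,\cdot)}\to0
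\qquad\text{as }t\to\infty,
\]
and the convergence is exponentially fast.
\end{Theorem}

\begin{Theorem}[\bf Annulus]\label{T3}
Let $p$, $\vr_B$, $u_B^-$ be as in Theorem \ref{T2}. There are $\delta,K>0$ such that
the conclusions of that theorem hold for problem \eqref{NS}, \eqref{ann} whenever
\[
0<u_B^+-u_B^-<\delta,\qquad r^-\ge\frac{K}{u_B^+-u_B^-}.
\]
\end{Theorem}

\begin{Remark}
In \cite{FGS} the last condition is written $r^-\ge r(\delta)$. The proof there obtains
$v'>0$ from the planar profile by letting $r^-\to\infty$ with $u_B^\pm$ fixed. Its
threshold thus depends on the jump $\ep=u_B^+-u_B^-$, and Theorem \ref{T3} makes this
dependence explicit. We do not claim a threshold that is uniform as $\ep\to0$, and no
argument based on $v'>0$ can give one. Indeed, for fixed $r^-$, monotone profiles would
converge to the constant $u_B^-$ as $\ep\to0$. The momentum equation would then force
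$\nu u_B^-=r^-\vr_Bp'(\vr_B)$, which is false for large $r^-$.
\end{Remark}

\section{Relative energy inequality}\label{sec3}

\subsection{Admissible test functions}

We use the following standard fact, see Feireisl and Novotn\'y \cite[Chapter 3]{FN},
and Feireisl, Jin, and Novotn\'y \cite{FJN} for impermeable boundaries.
\begin{quote}
\emph{A weak solution satisfies \eqref{rei} for every pair $R\in C^1(\Ov\Omega)$,
$\vU\in C^2(\Ov\Omega;\mathbb{R}^3)$ such that $0<R<\Ov\vr$, $\vU=\vu_B$ on
$\partial\Omega$, and, if $\Omega$ is unbounded, $(R,\vU)=(\vr_\infty,0)$ for large
$|x|$. The differential form, when assumed, extends to the same pairs.}
\end{quote}
It is obtained by adding to the energy inequality the identity \eqref{mom} with
$\bfphi=\vu_B-\vU$ and the identity \eqref{cont} with $b(\vr)=\vr$ and
$\phi=\frac12|\vU|^2-\frac12|\vu_B|^2-P'(R)+P'(\vr_\infty)$.

We also recall that, for $\vw\in D_0^{1,2}$,
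\begin{equation}\label{hardy}
\mu\intO{|\nabla\vw|^2}\le\intO{\bS(\nabla\vw):\nabla\vw},\qquad
\intO{\omega|\vw|^2}\le4\intO{|\nabla\vw|^2}.
\end{equation}
The first inequality follows by integration by parts. The second is Hardy's inequality
on the exterior domain. On the strip, and on the annulus with $r^-\ge1$, it is
Poincar\'e's inequality along the unit segments in the direction $\ve$.

The exterior steady state is admissible in \eqref{rei} as well. Multiply
$\vr_s-\vr_\infty$ and $\vu_s$ by $\chi(r/L)$, where $\chi$ is a smooth nonincreasing
cut-off equal to $1$ near $0$, and let $L\to\infty$. Since $v<0<d$, the truncated
velocity has nonnegative divergence, so Fatou's lemma applies to the term
$p(\vr|R)\Div\vU$. By \eqref{decay}, the truncated pairs satisfy, uniformly in $L$,
\[
|\vU|+r|\nabla\vU|+r^2|\nabla^2\vU|\lesssim r^{-2},\qquad
|R-\vr_\infty|+r|\nabla R|\lesssim r^{-4}.
\]
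The other terms then pass to the limit by dominated convergence, because $\vr$ is
bounded, the energy is finite, and $\vr-\vr_\infty$, $\nabla\vu$, $\vu/r$ belong to
$L^2((0,\tau)\times\Omega)$.

\subsection{The steady state as a test function}

From now on $(R,\vU)=(\vr_s,\vu_s)$, $\vw=\vu-\vu_s$, and $w_r=\vw\cdot\ve$. The
boundary integral in \eqref{rei} is nonnegative, since $R=\vr_B$ on the inflow part.
By the stationary equations and \eqref{visc}, $\mathcal{R}=\nu(\vr-R)d'w_r/R$. Moreover,
$\nabla\vu_s=v'\,\ve\otimes\ve+\frac12\kappa v\,(\mathbb{I}-\ve\otimes\ve)$. Hence
\eqref{rei} and \eqref{hardy} give
\begin{equation}\label{rei2}
\big[\cE\big]_0^\tau+\int_0^\tau\cD\dt\le\int_0^\tau\!\!\intO{Q}\dt,
\end{equation}
where
\begin{align*}
\cD&=\intO{\big(\mu|\nabla\vw|^2+d\,p(\vr|R)\big)},\\
Q&=-\vr v'w_r^2-\frac12\vr\kappa v\,\big(|\vw|^2-w_r^2\big)-\frac{\nu d'}{R}(\vr-R)w_r.
\end{align*}

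\section{Convergence via relative energy}\label{sec4}

\subsection{An estimate common to the three problems}\label{sec41}

By \eqref{key}, there is a constant $N$ with $(\nu d'/R)^2\le N\,d\,v'$. Take
$\theta=2/N$ in \eqref{p3}. Young's inequality yields
\begin{align*}
\Big|\frac{\nu d'}{R}(\vr-R)w_r\Big|
&\le\big(d\,p(\vr|R)\big)^{1/2}\big((NC_\theta+2\vr)\,v'w_r^2\big)^{1/2}\\
&\le\frac12d\,p(\vr|R)+\frac12NC_\theta\,v'w_r^2+\vr v'w_r^2.
\end{align*}
The last term cancels the first term of $Q$. The second term of $Q$ is nonpositive on
the bounded domains, where $v>0$, and is at most $\Ov\vr\kappa|v||\vw|^2$ on the
exterior domain, where $\Ov\vr<\infty$. The last bound in \eqref{key} therefore gives
\[
Q\le\frac12d\,p(\vr|R)+C\ep\,\omega|\vw|^2.
\]
Choose $\delta\le1$ so small that \eqref{key} holds for $\ep<\delta$ and that
$8C\delta\le\mu$. Then $\intO{Q}\le\frac12\cD$ by \eqref{hardy}, and \eqref{rei2}
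becomes
\begin{equation}\label{main}
\cE(\tau)+\frac12\int_0^\tau\cD\dt\le\cE(0).
\end{equation}
If the energy inequality holds in differential form, the same computation shows that
$\cE'+\frac12\cD\le0$ in the sense of distributions.

The steady state and the weak solution are now fixed. Constants may depend on them, but
not on time.

\subsection{Proof of Theorem \ref{T1}}

Fix $0\le\phi\in C_c^\infty(\Omega)$ and $\bfphi\in C_c^\infty(\Omega;\mathbb{R}^3)$,
both supported in a compact set $G\subset\Omega$, and put
\[
f(t)=\intO{\phi\,(\vr-\vr_s)^2},\qquad g(t)=\intO{(\vr\vu-\vr_s\vu_s)\cdot\bfphi}.
\]
The density is bounded and $\min_Gd>0$. Hence \eqref{p3} and \eqref{hardy} imply
\begin{equation}\label{loc}
\int_G\Big(|\vw|^2+|\nabla\vw|^2+(\vr-\vr_s)^2+p(\vr|\vr_s)\Big)\dx\lesssim\cD.
\end{equation}
By \eqref{cont} with $b(\vr)=\vr$ and with $b(\vr)=\vr^2$ on $[0,\Ov\vr]$, and by
\eqref{mom}, the functions $f$ and $g$ are locally absolutely continuous,%
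\footnote{Nothing changes if the renormalized equation is imposed only for a.e.\ $\tau$.
Then $f$ coincides a.e.\ with a locally absolutely continuous function, to which the
argument applies. It lies below that function everywhere, because weak continuity of
$\vr$ makes $f$ lower semicontinuous.}
with
\begin{align*}
f'&=\intO{\Big(\vr^2\vu\cdot\nabla\phi-\vr^2\phi\Div\vu
-2\vr\vu\cdot\nabla(\phi\vr_s)\Big)},\\
g'&=\intO{\big(\vr\vu\otimes\vu+p(\vr)\mathbb{I}-\bS(\nabla\vu)\big):\nabla\bfphi}.
\end{align*}
Since $\vr\vu-\vr_s\vu_s=\vr\vw+(\vr-\vr_s)\vu_s$ and $p(\vr)\lesssim1+p(\vr|\vr_s)$,
estimate \eqref{loc} gives
\[
f+g^2\lesssim\cD,\qquad|f'|+|g'|\lesssim1+\cD.
\]

By \eqref{main}, $\cD\in L^1(0,\infty)$. Thus $f$ and $g$ are uniformly continuous and
$f+g^2$ is integrable, which forces $f(t)\to0$ and $g(t)\to0$. This is Barb\u alat's
lemma: otherwise $f+g^2$ would exceed a fixed positive number on infinitely many
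disjoint intervals of a fixed length.

The convergence of $f$ for every $\phi$ means that $\vr(t,\cdot)\to\vr_s$ in
$L^2_{\rm loc}(\Omega)$. As $\vr$ is bounded, the same holds in $L^q_{\rm loc}(\Omega)$
for all $q<\infty$. Finally, $(\vr-\vr_s)^2\lesssim P(\vr|\vr_s)$ for bounded densities,
so that
\[
\|(\vr\vu)(t,\cdot)-\vr_s\vu_s\|^2_{L^2(\Omega)}\lesssim\cE(t)\le\cE(0).
\]
Together with the convergence of $g$ for every $\bfphi$, this gives the weak convergence
of the momentum in $L^2(\Omega;\mathbb{R}^3)$. \qed

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

Let $(\vr_s,\vu_s)$ be the solution constructed in Section \ref{bdd}. By \eqref{main}
and \eqref{p4}, the norm $\|\vr(t,\cdot)\|_{L^{3/2}}$ is bounded in time. Using the
inequalities of H\"older and Sobolev, \eqref{p4}, and $\min d>0$, we obtain
\[
\cE\lesssim\|\vr\|_{L^{3/2}}\|\vw\|_{L^6}^2+\intO{p(\vr|\vr_s)}\lesssim\cD
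\qquad\text{for a.e. }t.
\]
Hence $\cE'+c\,\cE\le0$ in the sense of distributions for some $c>0$. Together with
$\cE\le\cE(0)$, this gives
\[
\cE(t)\le e^{-ct}\cE(0)
\]
for a.e.\ $t$. The bound extends to every $t$, because $\cE$ is a convex lower
semicontinuous functional of the weakly continuous pair $(\vr,\vr\vu)$.

Any other classical steady solution with the same boundary data is a weak solution that
satisfies the energy balance with equality. Its relative energy $\cE$ is constant in
time, and therefore zero. The steady solution is thus unique. \qed

\end{document}
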